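\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\weight}{weight}

\title{Sums of Unordered Data Vectors without Histograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A data vector assigns elements of a commutative monoid to finitely many names.
Hofman, Leroux and Totzke proved that a sum of renamed base vectors can always be
rewritten to use only linearly many names, and deduced that recognising such sums
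over $\Z^d$ is NP-complete. Their proof encodes sums as histograms and decodes
them by matching theory.

We give a direct proof, with a slightly better bound. Its only lemma lets two
summands trade their entries along one cycle of a permutation. Membership in NP
then follows by a pigeonhole argument. We also shorten the proof of their
characterisation of sums over reversible sets of base vectors.
\end{abstract}

\section{Introduction}

Many systems keep a separate quantity for each name in a large supply, and treat
all names alike. A state or an action of such a system is described by a
\emph{data vector}, a finitely supported function from a countable domain $\D$
to a commutative monoid. An action may be repeated under any renaming, so the
possible total effects are described by the \emph{Expressibility} problem.

\begin{quote}
\textbf{Input:} Data vectors $v_1,\dots,v_r$ and $x$.\\
\textbf{Question:} Is $x$ a finite sum of vectors of the form $v_i\circ\theta$,
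where $\theta$ ranges over the permutations of $\D$?
\end{quote}

The summands may have to use names that do not occur in $x$. For instance, the sum
\[
(1,1,-1)+(1,-1,1)=(2,0,0)
\]
of two renamings of one vector uses two auxiliary names, on which the entries
cancel. The difficulty is to bound the number of such names.

\paragraph{Contributions and Outline.}
Hofman, Leroux and Totzke~\cite{HLT} solve Expressibility in two ways, one general
and one for reversible instances. We reprove both results in full. Statement
numbers refer to the arXiv versions of the cited papers.

The general result is a linear bound on the number of names, valid over every
commutative monoid, and with it NP-completeness over $\Z^d$
\cite[Theorem~7 and Corollary~8]{HLT}. The original proof translates permutations
into injections, and sums of injections into matrices called histograms. It
shrinks the histograms and translates back by a decomposition theorem. That
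theorem is proved by induction, using Hall's theorem twice and a lemma on
combining matchings. We work on the sum itself, and need neither the translations
nor the decomposition. The exchange lemma of Section~\ref{sec:exchange} is the
only ingredient of the bound in Section~\ref{sec:expr}. This is our main
simplification.

The second result characterises the expressible vectors when the base vectors are
reversible \cite[Theorem~15]{HLT}. Section~\ref{sec:rev} derives it from one
identity, without the sums of rotations used in~\cite{HLT}. Here the gain over
the best earlier proof is smaller: we remove one step from an argument of Hofman
and Lasota~\cite{HL}.

Neither theorem relies on any outside result. The complexity corollaries use two
textbook facts about finite systems of linear equations with integer coefficients
written in binary: solvability over $\N$ is NP-complete, and solvability over
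$\Z$ is in P \cite[Chapters~5, 17 and~18]{Sch}.

\paragraph{Related Research and Motivation.}
Over $\Z^d$, Expressibility is the state equation of Petri nets with unordered
data~\cite{HLT}. Later work treats ordered data~\cite{HL} and continuous
reachability~\cite{GSAH}, in both cases with the help of histograms. The bound on
the number of names in~\cite{GSAH} is obtained by averaging, which needs rational
coefficients. Hofman and R\'o\.zycki~\cite{HR} handle vectors indexed by sets of
names by separating reversible from irreversible base vectors; this gives a
nondeterministic exponential time algorithm. State equations also appear in recent
work on integer reachability in data VASS~\cite{GKL}.

Several of the ideas below are borrowed. Merging two lightly used names in a
minimal solution is the strategy of~\cite{HLT}. Exchanging entries along a cycle
is a form of the alternating path swap behind K\H{o}nig's edge colouring
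theorem~\cite{Kon}, and is known in genetic algorithms as cycle
crossover~\cite{OSH}. The decomposition of histograms is itself a case of
K\H{o}nig's theorem, so one could shorten~\cite{HLT} by quoting it. Our
observation is that the theorem is unnecessary: two names can be merged after
exchanges within disjoint pairs of summands, one exchange per pair. The pigeonhole
argument in Corollary~\ref{cor:np} is due to Eisenbrand and Shmonin~\cite{ES}.
The difference of two renamings used in Section~\ref{sec:rev} appears in
\cite[Lemma~14]{HLT} and in the proof of \cite[Lemma~6.7]{HL}.

\section{Data Vectors}

Fix a nonempty countable set $\D$ of \emph{data values}, finite or infinite, and
a commutative monoid $(M,+,0)$. A \emph{vector} is a function $v:\D\to M$ whose
\emph{support} $\supp(v)=\{\alpha\mid v(\alpha)\neq0\}$ is finite. Vectors are
added pointwise. A \emph{copy} of $v$ is a vector $v\circ\theta$, where $\theta$
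is a permutation of $\D$. A \emph{permutation sum} of a set $V$ is a finite,
possibly empty, sum of copies of members of $V$, with repetitions allowed. A sum
\emph{uses} $\alpha\in\D$ if one of its summands is nonzero at $\alpha$.

We write $(\alpha\,\beta)$ for the transposition of $\alpha$ and $\beta$, which
is the identity if $\alpha=\beta$. The \emph{cycle} of $\alpha$ under a
permutation $\sigma$ is the set $\{\sigma^i(\alpha)\mid i\in\Z\}$. Recall that a
transposition splits a cycle: distinct $\alpha,\beta$ on the same cycle of
$\sigma$ lie on different cycles of $\sigma\circ(\alpha\,\beta)$. Indeed, by
symmetry we may write $\beta=\sigma^k(\alpha)$ with $k\ge1$ least. Then
$\{\sigma(\alpha),\dots,\sigma^k(\alpha)\}$ is a cycle of
$\sigma\circ(\alpha\,\beta)$ that contains $\beta$ but not $\alpha$.

\section{Exchanges}\label{sec:exchange}

To merge two data values $\alpha$ and $\beta$ in a sum, we must first get rid of
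the summands that are nonzero at both. The following lemma does this with the help
of a summand that is zero at both.

\begin{lemma}\label{lem:exchange}
Let $u,w$ be copies of a vector $v$, and let $\alpha\neq\beta$ satisfy
$w(\alpha)=w(\beta)=0$. By exchanging the entries $u(\gamma)$ and $w(\gamma)$ for
all $\gamma$ in a suitable set, one obtains two copies $u',w'$ of $v$ with
$u'(\alpha)=0$ and $w'(\beta)=0$.
\end{lemma}

\begin{proof}
Write $w=u\circ\sigma$ for a permutation $\sigma$. Since
$w\circ(\alpha\,\beta)=w$, we are free to replace $\sigma$ by
$\sigma\circ(\alpha\,\beta)$. So we may assume that the cycle $C$ of $\alpha$
does not contain $\beta$. Let $\sigma_1$ act as $\sigma$ on $C$, let $\sigma_2$
act as $\sigma$ on $\D\setminus C$, and let each be the identity elsewhere. Both
are permutations, so $u'=u\circ\sigma_1$ and $w'=u\circ\sigma_2$ are copies of
$v$. The pair $(u',w')$ equals $(w,u)$ on $C$ and $(u,w)$ outside $C$. In
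particular, $u'(\alpha)=w(\alpha)=0$ and $w'(\beta)=w(\beta)=0$.
\end{proof}

An exchange changes neither the sum of the two vectors nor the set of data values
that they use.

\begin{example}
Let $\alpha$ and $\beta$ be the first two of five data values. Exchanging the
underlined entries turns the copies on the left into those on the right.
\[
\begin{aligned}
u&=(\underline{1},2,\underline{3},\underline{0},0)\\
w&=(\underline{0},0,\underline{1},\underline{3},2)
\end{aligned}
\qquad\longrightarrow\qquad
\begin{aligned}
u'&=(\underline{0},2,\underline{1},\underline{3},0)\\
w'&=(\underline{1},0,\underline{3},\underline{0},2)
\end{aligned}
\]
\end{example}

\section{Expressibility}\label{sec:expr}

We first bound the number of data values in a permutation sum, and then turn the
bound into an algorithm for $M=\Z^d$. Put $s_v=|\supp(v)|$.

\begin{theorem}\label{thm:bound}
Let $V$ be a finite set of vectors. Every permutation sum $x$ of $V$ can be
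written as a sum of copies of members of $V$ that uses at most
\[
N=|\supp(x)|+1+\sum_{v\in V\setminus\{0\}}(2s_v-2)
\]
data values.
\end{theorem}

\begin{proof}
We may assume $0\notin V$. Write $x$ as a sum of copies that uses as few data
values as possible. Assign each summand to one $v\in V$ of which it is a copy, and
call it a \emph{$v$-summand}. Let $n_v$ be the number of $v$-summands, and let the
\emph{load} $\ell_v(\gamma)$ be the number of those that are nonzero at $\gamma$.
Thus $\sum_\gamma\ell_v(\gamma)=s_vn_v$.

Let $E$ be the set of used data values outside $\supp(x)$, and suppose that
$|E|\ge2+\sum_v(2s_v-2)$. For each $v$, mark $2s_v-2$ elements of $E$ with the
largest loads $\ell_v$, breaking ties arbitrarily. Two distinct
$\alpha,\beta\in E$ receive no mark. The elements marked for $v$ can be split
into $s_v-1$ pairs, each with at least the load of the pair $\alpha,\beta$. These
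$s_v$ pairs have total load at most $s_vn_v$, so
\[
\ell_v(\alpha)+\ell_v(\beta)\le n_v\qquad\text{for every }v\in V.
\]

Each $v$-summand contributes $2$, $1$ or $0$ to the left side and $1$ to the
right side. Hence every $v$-summand that is nonzero at both $\alpha$ and $\beta$
can be given its own partner, a $v$-summand that is zero at both. Apply
Lemma~\ref{lem:exchange} to each such pair. The sum and the used data values stay
the same, and now every summand is zero at $\alpha$ or at $\beta$.

Finally, compose each summand that is nonzero at $\beta$ with $(\alpha\,\beta)$.
This moves its entry from $\beta$ to the vacant position $\alpha$. The new sum
has value $x(\alpha)+x(\beta)=0$ at $\alpha$, has value $0$ at $\beta$, and is
unchanged elsewhere, so it equals $x$. It uses no new data value and no longer
uses $\beta$, contrary to minimality.
\end{proof}

\begin{remark}
Theorem~7 of~\cite{HLT} has the bound $|\supp(x)|+1+\sum_{v\in V}(2s_v-1)$. This
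is at least $N$ unless $V\subseteq\{0\}$, in which case no data value is needed.
That theorem is phrased in terms of histograms, which can be read off our sum. For
$\alpha\in\supp(v)$ and $\beta\in\D$, let $H_v(\alpha,\beta)$ count the
$v$-summands $v\circ\theta$ with $\theta(\beta)=\alpha$. Every row of $H_v$ sums
to $n_v$ and column $\beta$ sums to $\ell_v(\beta)\le n_v$, which is the
definition of a histogram. Moreover
$x(\beta)=\sum_{v,\alpha}H_v(\alpha,\beta)\,v(\alpha)$, and only used data values
index nonzero columns.
\end{remark}

Fix a set $T$ of $\min(N,|\D|)$ data values that contains $\supp(x)$. Applying
one permutation that fixes $\supp(x)$ pointwise to all summands, we can move the
sum of Theorem~\ref{thm:bound} into $T$. Only finitely many copies are supported
in $T$. So over every commutative monoid, Expressibility reduces to a finite
system of linear equations with unknowns in $\N$.

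\begin{corollary}\label{cor:np}
Over $\Z^d$, with $d$ part of the input and numbers written in binary,
Expressibility is NP-complete.
\end{corollary}

\begin{proof}
Let $x$ be a permutation sum of $V$. Write $x=\sum_{i=1}^kn_iu_i$, where the
$u_i$ are copies supported in $T$, the $n_i$ are positive integers, and $k$ is
least. The $2^k$ subset sums of $u_1,\dots,u_k$ are distinct. Otherwise
$\sum_i\varepsilon_iu_i=0$ for some $\varepsilon_i\in\{-1,0,1\}$, at least one of
them equal to $1$. Replacing each $n_i$ by $n_i-t\varepsilon_i$, where
$t=\min\{n_i\mid\varepsilon_i=1\}$, would then remove a term.

Let $m=d|T|$, and let $B\ge1$ bound the absolute values of the integers in $V$.
The subset sums lie in $\{-kB,\dots,kB\}^m$. So $2^k\le(2kB+1)^m$, and
$k=O(m\log(2mB))$ is polynomial in the size of the input. The algorithm guesses
$u_1,\dots,u_k$, each by placing the nonzero entries of some $v\in V$ at distinct
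positions of $T$. Such a placement is a copy of $v$, because an injection
$\supp(v)\to T$ extends to a permutation of the finite set $\supp(v)\cup T$. The
algorithm then checks in NP that $x=\sum_in_iu_i$ has a solution over $\N$.

For hardness, let $x$ and all members of $V$ be supported in one data value.
Summing the entries over $\D$ shows that this case is exactly the solvability of
a system of $d$ linear equations over $\N$.
\end{proof}

\section{Reversibility}\label{sec:rev}

Now let $M$ be a commutative group. A set $V$ is \emph{reversible} if $-v$ is a
permutation sum of $V$ for every $v\in V$. The \emph{weight} of a vector is
$\weight(v)=\sum_{\alpha\in\D}v(\alpha)$. It is additive and invariant under
permutations.

The proofs in~\cite{HLT,HL} both construct a permutation sum that has the weight
of the target and is concentrated in a single data value. We skip this step,
because any permutation sum of the right weight will do.

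\begin{theorem}\label{thm:rev}
Let $V$ be reversible, and suppose that some $\delta\in\D$ lies outside the
supports of all its members. Let $W$ and $A$ be the subgroups of $M$ generated by
the weights and by the entries of the members of $V$, respectively. A vector $x$
is a permutation sum of $V$ if and only if $\weight(x)\in W$ and all entries of
$x$ lie in $A$.
\end{theorem}

\begin{proof}
The set $L$ of permutation sums is closed under addition and permutations, and by
reversibility it is a group. Hence $\weight(L)=W$. Also, all entries of vectors
in $L$ lie in $A$. So the conditions are necessary.

For $\alpha\neq\delta$ and $g\in M$, let $m_\alpha(g)$ be the vector with entry
$g$ at $\alpha$, entry $-g$ at $\delta$, and $0$ elsewhere. If $v\in V$ and
$\gamma\in\supp(v)$, then $v(\delta)=0$ gives
\[
m_\alpha(v(\gamma))=\bigl(v-v\circ(\gamma\,\delta)\bigr)\circ(\alpha\,\gamma)\in L.
\]
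As $m_\alpha$ is a homomorphism, $m_\alpha(A)\subseteq L$.

Now let $x$ satisfy the conditions, and choose $y\in L$ of the same weight. Then
\[
x=y+\sum_{\alpha\neq\delta}m_\alpha\bigl(x(\alpha)-y(\alpha)\bigr),
\]
since the two sides agree outside $\delta$ and have equal weights. All terms on
the right lie in $L$, and only finitely many are nonzero. So $x\in L$.
\end{proof}

\begin{corollary}
If $\D$ is infinite, then Expressibility over $\Z^d$ for finite reversible sets
$V$ is decidable in polynomial time.
\end{corollary}

\begin{proof}
A suitable $\delta$ exists. The conditions of Theorem~\ref{thm:rev} ask for
integer solutions of $1+|\supp(x)|$ linear systems of polynomial size.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ES}
F.~Eisenbrand and G.~Shmonin.
Carath\'eodory bounds for integer cones.
\emph{Operations Research Letters}, 34(5):564--568, 2006.

\bibitem{GSAH}
U.~Gupta, P.~Shah, S.~Akshay, and P.~Hofman.
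Continuous reachability for unordered data Petri nets is in PTime.
In \emph{FoSSaCS}, 2019. arXiv:1902.05604.

\bibitem{GKL}
R.~Guttenberg, {\L}.~Kami\'nski, and S.~Lasota.
Integer reachability in data VASS.
arXiv:2610.23725, 2026.

\bibitem{HL}
P.~Hofman and S.~Lasota.
Linear equations with ordered data.
In \emph{CONCUR}, 2018. arXiv:1802.06660.

\bibitem{HLT}
P.~Hofman, J.~Leroux, and P.~Totzke.
Linear combinations of unordered data vectors.
In \emph{LICS}, 2017. arXiv:1610.01470.

\bibitem{HR}
P.~Hofman and J.~R\'o\.zycki.
Linear equations for unordered data vectors in $[D]^k\to\Z^d$.
\emph{Logical Methods in Computer Science}, 18(4):11:1--11:39, 2022.

\bibitem{Kon}
D.~K\H{o}nig.
\"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre.
\emph{Mathematische Annalen}, 77:453--465, 1916.

\bibitem{OSH}
I.~M. Oliver, D.~J. Smith, and J.~R.~C. Holland.
A study of permutation crossover operators on the traveling salesman problem.
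In \emph{Second International Conference on Genetic Algorithms}, 1987.

\bibitem{Sch}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\end{thebibliography}

\end{document}
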